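\documentclass[11pt, leqno]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\numberwithin{equation}{section}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{seccorollary}{Corollary}[section]
\newtheorem{applemma}[seccorollary]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ed}{\mathcal{E}^\dag}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\RZ}{\mathrm{RZ}}
\newcommand{\Sh}{\mathrm{Sh}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
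\DeclareMathOperator{\Hom}{Hom}

\title{The Degree of Semistable Reduction for Overconvergent $F$-isocrystals over Laurent Series Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Liu proved that overconvergent $F$-isocrystals over $k((t))$-varieties become semistable after some alteration. We show that a finite cover of degree $m^d$ suffices, where $m$ is the least common multiple of the orders of the local monodromy groups and $d$ is the dimension, and that this bound is attained. On a smooth affine variety, a finite \'etale cover of degree $(pm)^d$ suffices. Without affineness, the degree of such an \'etale cover cannot be bounded in terms of the rank and the dimension.
\end{abstract}
\tableofcontents

\section{Introduction}
Let $k$ be a perfect field of characteristic $p>0$ and $K$ a complete discrete valuation field of characteristic $0$ with residue field $k$. Kedlaya's semistable reduction theorem \cite{K4} says that an overconvergent $F$-isocrystal on a $k$-variety extends logarithmically, with nilpotent residues, after an alteration. Now let $X$ be a $k((t))$-variety which is open in a $k[[t]]$-variety $Y$. Lazda and P\'al \cite{LP} defined $\Ed_K$-valued and $K$-valued overconvergent $F$-isocrystals on $(X,Y)$, and Liu \cite[Theorems 6.7.3, 7.4.7]{Liu} proved semistable reduction for both. These theorems control neither the degree nor the branch locus of the alteration.

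The alteration both improves the singularities of $Y$ and kills the monodromy of the isocrystal $E$. The first task has unbounded degree even when $E$ is constant, so we isolate the second. To each valuation $v$ of the function field we attach a representation $\rho_v$ of its inertia group, with finite image. We call $E$ \emph{semistable} over a cover if all the $\rho_v$ become trivial there. This implies the conclusion of Liu's theorems on \emph{every} strictly semistable alteration which factors through the cover (Theorem \ref{thm:criterion} and Proposition \ref{prop:dagger}). Let $m(E)$ be the least common multiple of the orders of the images of the $\rho_v$. It divides the degree of any cover over which $E$ is semistable. If $E$ has rank $n$, then $m(E)$ divides
\[
C(n)=p^{\sum_{j\ge0}\lfloor ne/((p-1)p^j)\rfloor}\prod_{i=1}^n(q^i-1),
\]
where $e$ is the absolute ramification index of $K$ and Frobenius is the $q$-th power.

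\begin{maintheorem}
Let $E$ be an overconvergent $F$-isocrystal on $(X,Y)$ and $m=m(E)$. Put $d=\dim X$ if $E$ is $\Ed_K$-valued and $d=\dim X+1$ if $E$ is $K$-valued. In the $K$-valued case with $k$ finite, allow a finite extension of $k$.
\begin{enumerate}[(i)]
\item $E$ is semistable over a finite, generically \'etale cover of $Y$ of degree $m^d$.
\item If $X$ is smooth and affine, $E$ is semistable over a finite \'etale cover of $X$ of degree $(pm)^d$.
\item The bound in (i) is optimal. For every $d\ge1$ and every $m$ prime to $p\,(d-1)!$, there is an example in which every cover making $E$ semistable has degree divisible by $m^d$.
\item Affineness is needed in (ii). For $p$ odd and $k=\overline{\mathbb F}_p$, there is no bound for the degree of a finite \'etale cover making $E$ semistable, even for $E$ of rank $5$, $X$ smooth of dimension $17$ and $Y$ projective.
\end{enumerate}
\end{maintheorem}

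Covers may be disconnected, and each component then works. The theorem also holds for classical overconvergent $F$-isocrystals, with $d=\dim X$ and the same proviso for finite $k$. For quasi-unipotent $\mathbb Z_\ell$-local systems, a level structure gives a finite \'etale cover whose degree is bounded in terms of $\ell$ and the rank. Part (iv) shows that the $p$-adic analogue of this is false, while (ii) proves it for smooth affine varieties of a given dimension. We do not determine the optimal degree in (i) for the remaining values of $m$, nor whether the factor $p^d$ in (ii) can be lowered. The theorems of Kedlaya and Liu are inputs to our proof and are not reproved.

Local monodromy representations at valuations go back to Kedlaya \cite{K4}, who also bounded their order over the Robba ring \cite[\S6.1]{Kov}. For unit-root $F$-isocrystals a level structure is available \cite{Ts}. Du \cite{Du} recently proved semistable reduction for modules defined only near the boundary, by a generically separable alteration of unspecified degree. Finite covers which remove stabilizers appear in \cite{BG,KV}. The closest quantitative result is Pirutka's \cite{Pi}: in characteristic $0$ and dimension $d$, extracting $d^2$ roots of order $r$ kills the ramification of a cohomology class modulo $r$. The use of $d$ covers in general position is taken from there.

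The main idea is to construct a single cover of degree exactly $m$ after adjoining variables, and then to specialize the variables in $d$ ways. We work over a relative version of the Kronecker function ring (see \cite{FFL}) and extend the cover one stratum at a time, by patching in the spirit of Katz and Gabber \cite{Ka}. We also use ideas from Temkin's relative Riemann--Zariski spaces \cite{Te}, and Abhyankar's device of making a cover \'etale by means of $p$-th powers, as in \cite{Kaff}.

\subsection{Structure of this paper}
Section \ref{sec:monodromy} defines $\rho_v$ and relates it to log extensions. Section \ref{sec:models} realizes all the $\rho_v$ on one scheme with a finite group action. Section \ref{sec:covers} constructs the cover of degree $m$. Section \ref{sec:main} proves the Main Theorem, and Section \ref{sec:app} applies it to alterations of degree prime to $\ell$. The appendix contains the approximation lemmas.

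\subsection{Notations and conventions}
\begin{itemize}
\item $\V$ is the ring of integers of $K$, $\varpi$ a uniformizer and $\sigma$ a lift of the $q$-th power Frobenius. For a perfect $k$-algebra $R$, put $W_\V(R)=W(R)\otimes_{W(k)}\V$ and $W_K(R)=W_\V(R)[1/p]$.
\item $\E$, $\Ed$ and $\R$ denote the Amice, bounded Robba and Robba rings, and $\R^+$ the ring of functions on the open unit disc.
\item Varieties are integral, separated and of finite type. $F$ is the function field of $Y$.
\item Valuations have arbitrary rank. For $F'/F$ algebraic, $\RZ(F')$ is the quasi-compact space of valuations of $F'$ centered on $Y$, with the Zariski topology.
\item If a finite group $G$ acts on a scheme, $G_y$ is the inertia group of a point $y$. The fixed locus of $g$ is the closed set $\{y: g\in G_y\}$.
\item The content of a polynomial is the ideal generated by its coefficients.
\end{itemize}

\section{Monodromy at valuations}\label{sec:monodromy}
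\subsection{Set up}
We treat two cases together. The $\Ed_K$-valued case is reduced to the first in \S\ref{subsec:dagger}.
\begin{itemize}
\item[(C)] $X$ is dense open in a $k$-variety $Y$, and $E$ is a classical overconvergent $F$-isocrystal on $(X,Y)$. Put $R_0=k$ and $d=\dim X$.
\item[(L)] $X$ is dense open in the generic fiber of a $k[[t]]$-variety $Y$, and $E$ is a $K$-valued overconvergent $F$-isocrystal on $(X,Y)$. Put $R_0=k[[t]]$ and $d=\dim X+1$.
\end{itemize}

\begin{definition}
A good pair $(Y_1,Z_1)$ is a smooth variety with a strict normal crossings divisor in case (C). In case (L) it is a strictly semistable pair over a finite extension of $k[[t]]$, with $Z_1$ containing the closed fiber. It lies over $(X,Y)$ if we are given an $R_0$-morphism $f:Y_1\to Y$ with $f(Y_1-Z_1)\subseteq X$. A log extension of $E$ is then a locally free convergent log isocrystal on $(Y_1,Z_1)$ with nilpotent residues which restricts to $f^*E$.
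\end{definition}

A good pair is covered by \emph{charts}: affine opens $U$ with a formal lift $\mathfrak U$ and coordinates $t_i$, such that $Z_1=V(t_1\cdots t_r)$. On a chart, a log extension is a log $\nabla$-module whose logarithmic Taylor series converges on the open unit polydisc. In both cases the $t_i$ form a $p$-basis. So if $B$ is a flat $\varpi$-adically complete $\V$-algebra, a lift to $\mathfrak U$ of a morphism $\Spec B/\varpi\to U$ amounts to a choice of lifts of the images of the $t_i$.

In the same way, a morphism from such a local scheme $\Spec B/\varpi$ to $Y$ lifts to a smooth frame, and the stratification of $E$ identifies the pullbacks along any two lifts. We use this twice. For a perfect local ring $R$ over $X$ it gives a $W_K(R)$-module $E(R)$, functorial in $R$. Next, an \emph{arc} is a $k$-morphism $\gamma:\Spec\Omega[[u]]\to Y$, with $\Omega$ algebraically closed, which sends the generic point into $X$. Put $K_\Omega=W_K(\Omega)$. Pulling back $E$ along a lift to $W_\V(\Omega)[[u]]$ gives a $\nabla$-module $M_\gamma$ over $\Ed_{K_\Omega}$ with a Frobenius structure.

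\begin{theorem}[Kedlaya, Liu]\label{thm:input}
\begin{enumerate}[(i)]
\item There is a good pair over $(X,Y)$, with $f$ an alteration and $Y_1-Z_1=f^{-1}(X)$, on which $E$ has a log extension.
\item Let $(Y_1,Z_1)$ be any good pair over $(X,Y)$. Suppose that $M_\gamma\otimes\R$ is unipotent for every arc of $Y_1$ which sends the generic point to the generic point. Then $E$ has a log extension on $(Y_1,Z_1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) is \cite[Theorem 2.4.4]{K4} and \cite[Theorem 7.4.7]{Liu}, applied after an alteration which makes $X$ smooth \cite{dJ}. For (ii), unipotent monodromy along a component of $Z_1$ is tested at its generic point by \cite[Proposition 3.4.3]{K1} (see also \cite[Appendix]{K4}) and \cite[Theorem 4.2.3]{Liu}. It implies the existence of a log extension by \cite[Theorem 6.4.5]{K1} and \cite[Lemma 7.3.3, Theorem 7.2.2]{Liu}.
\end{proof}

\subsection{Canonical lattices}
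Put $S=W_\V(\Omega)[[u]][1/p]$. A \emph{log lattice} of $M_\gamma$ is the $S$-span $\overline M$ of a basis, such that $u\partial_u$ preserves $\overline M$ and is nilpotent on $\overline M/u\overline M$.

\begin{lemma}\label{lem:loglattice}
If $\overline M$ is a log lattice, then $\overline M\otimes\R^+$ has a basis on which $u\partial_u$ acts by a constant nilpotent matrix. There is at most one log lattice.
\end{lemma}
\begin{proof}
The Frobenius structure makes $M_\gamma$ solvable, so the first claim is Christol's transfer theorem \cite[Theorems 17.2.1, 13.7.1]{Kbook}. Take such bases for two log lattices, with matrices $N_1,N_2$. The transition matrix $\sum U_iu^i$ over $\R$ satisfies $iU_i=U_iN_2-N_1U_i$, so it is constant. Hence the two lattices span the same $\R^+$-module, and they agree because $\R^+\cap\Ed=S$.
\end{proof}

Suppose given a log extension on a good pair, a chart $U$, a perfect domain $R$, and $\phi:\Spec R\to U$ with generic point outside $Z_1$. Pull the log extension back along the lift $t_i\mapsto[\phi^*t_i]$. This gives a finite projective $W_K(R)$-module $\Lambda(R)\subseteq E(\Frac R)$ which spans $E(\Frac R)$.

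\begin{proposition}\label{prop:lattice}
Let $R$ be a perfect valuation ring, or the perfection of a normal domain of finite type over $Y$. Then $\Lambda(R)$ depends only on $E$ and on the morphism $\Spec R\to Y$.
\end{proposition}
\begin{proof}
Consider two choices, with charts $U$ and $U'$. A valuation ring factors through the normalization of the closure of its image in $U\times_YU'$. So we may assume $R=T^{\rm perf}$ with $T$ normal of finite type.

For each height one prime $\pf$ of $T$, choose an injective local $k$-homomorphism $T_\pf\to\Omega[[u]]$. By normality, applied to Witt coordinates, an element of $W_K(\Frac R)$ lies in $W_K(R)$ if it maps into $W_K(\Omega[[u]]^{\rm perf})$ for all $\pf$. Since both modules are projective, it suffices to compare them over $\Omega[[u]]^{\rm perf}$.

Lift the arc to $\mathfrak U$ so that $t_1,\dots,t_r$ go to powers of $u$ times units. The pullback of the log extension is a log lattice, as its residue is a linear combination of commuting nilpotent residues. Compose the lift with $u\mapsto[u]$. On $t_1,\dots,t_r$ the result differs from the Teichm\"uller lift by factors congruent to $1$ modulo $\varpi$. The logarithmic Taylor series therefore identifies the base change of the log lattice with $\Lambda(\Omega[[u]]^{\rm perf})$. The same holds for $U'$, and Lemma \ref{lem:loglattice} finishes the proof.
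\end{proof}

A \emph{valued point} is a valuation ring $V$ over $Y$ whose fraction field is algebraically closed and lies over $X$. It lifts to the good pair of Theorem \ref{thm:input}(i), so $\Lambda(V)$ is defined. With $\kappa_V$ the residue field, put
\[
\Psi(V)=\Lambda(V)\otimes_{W_K(V)}W_K(\kappa_V).
\]
Let $V\to V'$ be a local homomorphism of valued points over $Y$, with kernel $\pf$. Then $V_\pf$ lies over $X$, and $E(V_\pf)\to E(\Frac V')$ induces $\Lambda(V)\otimes W_K(V')\simeq\Lambda(V')$. Thus $\Psi$ is functorial and commutes with base change.

\begin{definition}
Let $x\in X$ and let $v$ be a valuation of $\overline{\kappa(x)}$ centered on $Y$. Its inertia group $I_v$ over $\kappa(x)$ acts linearly on $\Psi(\O_v)$, and we call this representation $\rho_v$. Let $m(E)$ be the least common multiple of the numbers $|\rho_v(I_v)|$ for $v\in\RZ(\overline F)$.

A finite reduced $F$-algebra $L$ is good at $v\in\RZ(\overline F)$ if every element of $I_v$ which fixes a point of $\Hom_F(L,\overline F)$ lies in $\ker\rho_v$. We say that $E$ is semistable over $L$, or over a cover with generic fiber $L$, if $L$ is good at every $v$.
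\end{definition}

By Proposition \ref{prop:lattice}, these notions do not change if we shrink $X$ or replace $Y$ by a proper modification. Counting $I_v$-orbits shows that $m(E)$ divides $[L:F]$ if $E$ is semistable over $L$.

\subsection{Properties of the monodromy}
\begin{proposition}\label{prop:finite}
The kernel of $\rho_v$ is open, the order of its image divides $C(n)$, and $\rho_v$ is trivial if $v$ is centered on $X$.
\end{proposition}
\begin{proof}
A lift of $\Spec\O_v$ to $Y_1$ is fixed by an open subgroup of $I_v$. This subgroup acts on $\Lambda(\O_v)$ through $W_K(\O_v)$ alone, hence trivially on $\Psi(\O_v)$. If $v$ is centered on $X$, then $\Psi(\O_v)$ is the value of $E$ on the residue field, on which $I_v$ acts trivially.

The Frobenius pullback of a log extension of $E$ is again one. By Proposition \ref{prop:lattice}, $\Psi(\O_v)$ therefore has a $\sigma$-linear bijection commuting with $I_v$. Let $H$ be an $\ell$-subgroup of the image. If $\ell\ne p$, the reduction of a stable lattice is a faithful semisimple representation of $H$ with characteristic polynomials in $\mathbb F_q[T]$. It is then defined over $\mathbb F_q$, so $|H|$ divides $\prod_{i\le n}(q^i-1)$. If $\ell=p$, view $\Psi(\O_v)$ as a space of dimension $ne$ over an absolutely unramified field. The traces of $H$ are rational, and Schur's theorem \cite[Theorem 2]{Se} bounds $|H|$ by the power of $p$ in $C(n)$.
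\end{proof}

\begin{theorem}\label{thm:criterion}
Let $(Y_1,Z_1)$ be a good pair over $(X,Y)$ with $Y_1\to Y$ an alteration. Then $E$ has a log extension on it if and only if $E$ is semistable over $Y_1$.
\end{theorem}
\begin{proof}
Necessity follows from the first paragraph of the previous proof. Conversely, let $\gamma$ be an arc as in Theorem \ref{thm:input}(ii), and $V$ the valuation ring of $\overline{\Omega((u))}$. By functoriality, the Galois group of $\Omega((u))$ acts trivially on $\Psi(V)$. We show that $M_\gamma\otimes\R$ is unipotent.

By the Frobenius structure, replacing $u$ by $u^{1/q^j}$ only twists $M_\gamma$ by an automorphism of $K_\Omega$. So we may assume that $\gamma$ lifts to the good pair of Theorem \ref{thm:input}(i) over a finite Galois extension $\Omega((w))$, with group $H$. The group $H$ acts on the corresponding extensions $\Ed_w$ and $\R_w$, and $\R_w^H=\R$. The module $M'=M_\gamma\otimes\Ed_w$ has a log lattice $\overline M$. Through $\iota:w\mapsto[w]$ we have $\overline M/w\overline M=\Psi(V)$.

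Let $h\in H$, with $h(w)=\sum a_iw^i$. It has a second lift $h_1:w\mapsto\sum[a_i]w^i$, which preserves $W_\V(\Omega)[[w]]$. The Taylor series converts the action of $h$ on $M'$ into a horizontal $h_1$-linear action. This action preserves $\overline M$ by Lemma \ref{lem:loglattice}. The ratio $[h(w)]/\iota(h_1(w))$ is $1$ modulo $\varpi$ and maps to $1$ in $W_\V(\Omega)$. So the logarithmic Taylor isomorphism comparing $h\iota$ with $\iota h_1$ becomes the identity over $K_\Omega$. Hence $h_1$ acts on $\overline M/w\overline M$ as $h$ does on $\Psi(V)$, that is, trivially.

Filter the unipotent module $M'\otimes\R_w$ by successively taking the span of the horizontal sections. Let $D$ be the space of horizontal sections of the associated graded module. By Lemma \ref{lem:loglattice}, $D$ is canonically the graded space of $\overline M/w\overline M$ for the kernels of the powers of the residue. The actions of $h$ and $h_1$ on $D$ agree, since the Taylor series of a horizontal section is constant. So $H$ acts trivially on $D$. The filtration and the horizontal bases of its graded pieces therefore descend to $\R$.
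\end{proof}

In particular, $E$ is semistable over some finite Galois extension $F'/F$, say with group $G$. For $v\in\RZ(F')$, the representation $\rho_v$ then factors through the inertia group $G_v\subseteq G$. Let $N_v\subseteq G_v$ be its kernel.

\begin{proposition}\label{prop:closed}
For any such $F'$ and any $g\in G$, the sets $\{v:g\in N_v\}$ and $\{v:g\in G_v-N_v\}$ are closed in $\RZ(F')$. The valuations at which a given \'etale $F$-algebra is good form an open subset of $\RZ(F)$.
\end{proposition}
\begin{proof}
Let $Y_1$ be as in Theorem \ref{thm:input}(i), and let $F''/F$ be a finite normal extension containing $F'$ and the function field of $Y_1$. Choose a normal model $Y_2$ of $F''$, proper over $Y_1$, on which $\mathrm{Aut}(F''/F)$ acts. Let $h$ be an element of this group. Its fixed locus is covered by $h$-stable affine opens $\Spec T$ which map into charts. By Proposition \ref{prop:lattice}, $h$ preserves $\Lambda(T^{\rm perf})$.

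Let $R$ be the perfected ring of the fixed locus in $\Spec T$. Then $h$ acts linearly on $\Lambda(T^{\rm perf})\otimes W_K(R)$. The trace of the projector onto the invariants lies in $W_K(R)$ and takes a value in $\{0,\dots,n\}$ at each point of $\Spec R$. Each value is taken on a closed set. So the locus where $h$ acts trivially on the fiber is open and closed in the fixed locus.

The valuations $v$ with $h$ in their inertia group form a closed set, and for them $\rho_v(h)$ is the action on the fiber at the center. This proves the first claim for $F''$. It follows for $F'$, because $\RZ(F'')\to\RZ(F')$ is closed and inertia groups surject. For the second claim, enlarge $F'$ so that it splits the algebra. The complement of the good locus is then the image of a finite union of sets $\{v:g\in G_v-N_v\}$.
\end{proof}

\subsection{The $\Ed_K$-valued case}\label{subsec:dagger}
Let $E$ be $\Ed_K$-valued. The completion $\mathcal K$ of $\varinjlim_\sigma\E_K$ has perfect residue field $\kappa=k((t))^{\rm perf}$ and the same $e$ and $q$. The completion $\widehat E$ of $E$ induces an object $\widetilde E$ of type (C) over $\mathcal K$, on the reduced base change of $(X,Y_\eta)$ to $\kappa$. This base change is a universal homeomorphism, so it preserves valuations, Galois groups and finite \'etale covers. We define $\rho_v$, $m(E)$ and semistability for $E$ to be those of $\widetilde E$.

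\begin{proposition}\label{prop:dagger}
Let $(Y_1,Z_1)$ be a strictly semistable pair over $(X,Y)$ with $Y_1\to Y$ an alteration. The pullback of $E$ extends to a locally free overconvergent log isocrystal on $(Y_{1,\eta}^\sharp,Y_1^\sharp)$ with nilpotent residues if and only if $E$ is semistable over $Y_1$.
\end{proposition}
\begin{proof}
By \cite[Theorems 6.7.1, 4.2.3]{Liu}, the first condition says that $\widehat E$ has unipotent monodromy along $Z_{1,\eta}$. This is insensitive to extension of the coefficient field \cite[Remark 4.4.1]{K1}. So it is equivalent to the same condition for $\widetilde E$ on the base change of $(Y_{1,\eta},Z_{1,\eta})$ to the perfect closure of its base field. Now apply \cite[Theorem 6.4.5]{K1} and Theorem \ref{thm:criterion}.
\end{proof}

\section{Equivariant models}\label{sec:models}
We return to cases (C) and (L), and put $m=m(E)$.

\subsection{A first \'etale cover}
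\begin{hypothesis}\label{hyp}
$X=\Spec A$ is regular and affine, $Y$ is quasi-projective over $R_0$, and $Y-X$ is the support of an invertible ideal $\mathcal I$.
\end{hypothesis}
We assume this in Sections \ref{sec:models} and \ref{sec:covers}. For affine $X$, the conditions on $Y$ can be achieved by blowing up outside $X$ \cite[I.5.7.14]{RG}.

For $v\in\RZ(\overline F)$, let $x\in X$ be the center of the valuation ring $A\O_v$. On the residue field of $A\O_v$, and hence on $\overline{\kappa(x)}$, the valuation $v$ induces a valuation $\bar v$. We call $(x,\bar v)$ the \emph{support} of $v$. Functoriality of $\Psi$ gives
\begin{equation}\label{eq:support}
\rho_v\text{ is the pullback of }\rho_{\bar v}\text{ along }I_v\to I_{\bar v}.
\end{equation}
Since $\O_{X,x}\subseteq A\O_v$, every value of $\bar v$ on $\kappa(x)^\times$ is at least $\bar v(a)$ for some $a\in A$. If $v$ is not centered on $X$, then $\bar v$ is nontrivial.

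\begin{lemma}\label{lem:krasner}
Let $(C,v)$ be an algebraically closed valued field of characteristic $p$. Let $P\in\O_v[T]$ be monic of degree $r\ge1$ with discriminant $\delta\ne0$. Let $b\in C$ satisfy $-v(b)>2v(\delta)$, and put $Q=b^rP(T/b)$. An automorphism of $(C,v)$ which fixes $P$, $b$ and a root of $Q^p+T$ fixes a root of $P$.
\end{lemma}
\begin{proof}
If $bz$ is a root of $Q^p+T$, then $P(z)^p+b^{1-pr}z=0$. So $z\in\O_v$ and $v(P(z))\ge-rv(b)/2$. Hence some root $z_i$ of $P$ satisfies $v(z-z_i)>v(\delta)$. It is unique, since $v(z_i-z_j)\le v(\delta)$ for $j\ne i$.
\end{proof}

\begin{proposition}\label{prop:first}
$E$ is semistable over some connected finite \'etale Galois cover of $X$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:closed} and quasi-compactness, it suffices to find a finite \'etale cover which is good at a given $v$ not centered on $X$. Choose a finite Galois extension of $\kappa(x)$ which kills $\rho_{\bar v}$, and a generator whose minimal polynomial $P$ is $\bar v$-integral. Choose $b$ in the image of $A$ which clears the denominators of $P$ and satisfies $-\bar v(b)>2\bar v(\delta)$. Lift the polynomial $Q$ of Lemma \ref{lem:krasner} to a monic polynomial over $A$. Then $Q^p+T$ defines a finite \'etale cover, which is good at $v$ by that lemma and \eqref{eq:support}.
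\end{proof}

\subsection{Good models}
Fix such a cover $X'=\Spec A'$, with group $G$ and function field $F'$. A \emph{model} is a normal variety $Y'$ with a $G$-action and a projective invariant morphism to $Y$, whose restriction over $X$ is $X'$. Models form a cofiltered system.

\begin{proposition}\label{prop:model}
There are a model $Y'$ and normal subgroups $N_y\subseteq G_y$, for $y\in Y'$, with the following properties.
\begin{enumerate}[(a)]
\item $N_{gy}=gN_yg^{-1}$, and $\{y:g\in N_y\}$ is open and closed in the fixed locus of $g$.
\item If $v\in\RZ(F')$ has center $y$, then $N_v=G_v\cap N_y$.
\item The order of $H_y=G_y/N_y$ divides $m$.
\item Consider the $G$-equivariant line bundles on $G$-stable open neighborhoods of $y$. The characters of $G_y$ on their fibers at $y$ have a $p$-group as common kernel.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\mathcal Z$ be the inverse limit of all models. The center map $\RZ(F')\to\mathcal Z$ is a limit of proper surjective maps, so it is surjective and closed.

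\emph{Step 1: local rings.} Let $v$ map to $z$, and let $x'\in X'$ be the center of $A'\O_v$. We claim that $\O_{\mathcal Z,z}=\O_v\cap\O_{X',x'}$. The center of $v$ on any model is a specialization of $x'$, which gives one inclusion. Conversely, let $a,b\in A'$ with $b(x')\ne0$ and $v(a)\ge v(b)$. Since $1/b\in A'\O_v$, we have $v(b)\le v(\mathcal I^j)$ for some $j$. Blow up the fractional ideal $(a,b)+\mathcal I^j$ and its $G$-translates, which are trivial over $X'$, and normalize. At the center of $v$ this ideal is generated by $b$, so $a/b$ is regular there.

Thus $z$ determines $\O_{X',x'}=\bigcup_j\mathcal I^{-j}\O_{\mathcal Z,z}$ and the valuation $\bar v$ of $\kappa(x')$, and $\O_{\mathcal Z,z}$ is the preimage of $\O_{\bar v}$. Hence $G_z$ is the inertia group of $\bar v$ in the Galois extension $\kappa(x')/\kappa(x)$.

\emph{Step 2: the groups $N_z$.} A regular system of parameters at $x$ defines lexicographic valuations of $F$ and $F'$, with residue fields $\kappa(x)$ and $\kappa(x')$. Compose the latter with $\bar v$. We get $w\in\RZ(F')$ over $z$, with $G_w=G_z$ and with $I_w\to I_{\bar v}$ surjective. By \eqref{eq:support}, $\rho_{\bar v}$ factors through $G_z$, with kernel $N_z:=N_w$. So $|G_z/N_z|$ divides $m$, and $N_v=G_v\cap N_z$ for every $v$ over $z$.

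The sets $\{z:g\in N_z\}$ and $\{z:g\in G_z-N_z\}$ are thus the images of the closed sets of Proposition \ref{prop:closed}. They partition the fixed locus of $g$ in $\mathcal Z$ into two closed sets. These partitions come from some model, compatibly with conjugation. On that model and all finer ones they define subsets $N_y\subseteq G_y$ satisfying (a) and (b).

\emph{Step 3: the remaining properties.} Fix $z$. On a fine enough model its image has inertia group $G_z$. By (a), every $y$ in a neighborhood of this image satisfies $G_y\subseteq G_z$ and $N_y=G_y\cap N_z$. So $N_y$ is a normal subgroup and (c) holds there.

By ramification theory there are $b_j\in\O_{X',x'}^\times$ such that the characters $g\mapsto(gb_j/b_j)(z)$ of $G_z$ have a $p$-group as common kernel. Choose $r\ge1$ and $a_j\in\O_{X,x}^\times$ with $b_j^r/a_j\in\O_{\mathcal Z,z}^\times$. After refining the model and shrinking the neighborhood, the $b_j^r/a_j$ are units on it. The invariant divisors $\frac1r\mathrm{div}(a_j)$ are then Cartier on the union of its $G$-translates. They define equivariant line bundles with characters $g\mapsto(gb_j/b_j)(y)$. The condition $(gb_j/b_j)(y)\ne1$ is open, so (d) holds after shrinking again.

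These properties persist above the neighborhood on all finer models. We conclude by quasi-compactness of $\mathcal Z$.
\end{proof}

\section{Admissible covers}\label{sec:covers}
Fix $Y'$ as in Proposition \ref{prop:model} and replace $Y$ by $Y'/G$. For a $Y$-scheme $S$, put $S'=S\times_YY'$.

\subsection{Definition and local structure}
\begin{definition}
An admissible cover over $S$ is a $G$-equivariant finite \'etale morphism $B\to S'$ such that every geometric point of $B$ above $y\in Y'$ has stabilizer $N_y$. Let $\A_r(S)$ be the groupoid of admissible covers of degree $r$.
\end{definition}

The group $G$ acts freely on $X'$. So for $S$ over $X$, an admissible cover is the same as a finite \'etale cover of $S$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(i)]
\item $\A_r$ is an \'etale stack and commutes with filtered colimits of rings. For a henselian pair $(R,I)$ we have $\A_r(R)\simeq\A_r(R/I)$.
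\item Let $v\in\RZ(\overline F)$. The generic fiber $L$ of an object $B$ of $\A_r(\O_v\cap F)$ is good at $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) These properties hold for equivariant finite \'etale covers of $S'$, since $S'$ is finite over $S$. Let $B$ be such a cover. Above the fixed locus of $g$ in $S'$, both the fixed locus of $g$ in $B$ and the preimage of $\{y:g\in N_y\}$ are open and closed. So admissibility fails over a closed constructible subset of $S$, and the claims follow.

(ii) Let $y\in Y'$ be the center of $v$. The pullback of $B$ to $\O_v$ is split. This identifies $\Hom_F(L,\overline F)$ with a geometric fiber of $B$ above $y$, compatibly with $I_v\to G_y$. Now use Proposition \ref{prop:model}(b).
\end{proof}

We call a reduced locally closed subscheme $U\subseteq Y$ a \emph{stratum} if there is $h\mid m$ such that the following hold on $U$-schemes.
\begin{enumerate}[(S1)]
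\item $\A_m(S)$ is the groupoid of pairs $(C,\xi)$ with $C\to S$ finite \'etale of degree $m/h$ and $\xi\in\A_h(C)$.
\item There is a morphism $\A_h\to B\mu$, where $\mu=\prod\mu_{e_j}$ with $p\nmid e_j$. \'Etale locally it is the morphism $BH\to B\mu$ induced by a surjection of finite groups whose kernel is a $p$-group.
\end{enumerate}
For example, $X$ is a stratum with $h=1$.

\begin{lemma}\label{lem:strata}
Every irreducible closed subset of $Y$ has a dense open subset $U$ which is a stratum.
\end{lemma}
\begin{proof}
Choose $U$ so that the irreducible components of $U'$ are disjoint and $G_y$, $N_y$ are constant on each. Let $y$ be the generic point of one component, $D$ its stabilizer, $H=H_y$ and $h=|H|$. The group $D/G_y$ acts freely on the reduced component, and the quotient is universally homeomorphic to $U$. So, \'etale locally on $U$, an admissible cover over $S$ is just a finite \'etale $S$-scheme with a free action of $H$. Hence $\A_h$ is locally $BH$. The functor sending $(C,\xi)$ to $\xi\to C'\to S'$ is locally an equivalence, and this proves (S1).

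Let $P$ be the $p$-group in Proposition \ref{prop:model}(d). The characters occurring there form a group, so they are all the characters of the abelian group $G_y/P$, whose order is prime to $p$. Choose equivariant line bundles $\mathcal L_j$ whose characters, of orders $e_j$, form a basis of the character group of $G_y/N_yP$. By Hilbert 90 for $D/G_y$, we may shrink $U$ so that each $\mathcal L_j^{e_j}$ has an invariant trivialization on $U'_{\rm red}$. These data define an equivariant $\mu$-torsor $Q$ on $U'$. The sheaf of equivariant $S'$-morphisms $B\to Q$ is a $\mu$-torsor on $S$ for $B\in\A_h(S)$, and this proves (S2).
\end{proof}

\subsection{Patching}
\begin{definition}
Let $R$ be an $\mathbb F_p$-algebra and $s\in R$. We call $(R,s)$ a Kronecker pair if every polynomial over $R$ in finitely many variables, whose content contains a power of $s$, has a value which generates its content.
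\end{definition}

\begin{proposition}\label{prop:patch}
Let $(R,s)$ be a Kronecker pair over $Y$ such that $\Spec R[1/s]\to Y$ factors through a stratum. Then $\A_m(R)\to\A_m(R/s)$ is essentially surjective.
\end{proposition}
\begin{proof}
Let $R^h$ be the henselization along $s$. An object over $R/s$ extends to $R^h$ by Lemma \ref{lem:basic}. Over $R^h[1/s]$ it is a pair $(C,\xi)$ as in (S1). By Lemma \ref{lem:A2}, $C=\Spec R_1^h[1/s]$ for a finite free $R$-algebra $R_1$ which is \'etale over $R[1/s]$. By (S2) and Lemma \ref{lem:A3}, $\xi$ comes from $R_1[1/s]$. So our object over $R^h[1/s]$ comes from $R[1/s]$.

By a limit argument we may replace $R^h$ by an \'etale $R$-algebra $R_2$ with $R_2/s=R/s$. The objects over $R_2$ and $R[1/s]$ then glue along this elementary Nisnevich square.
\end{proof}

\subsection{A relative Kronecker function ring}
Take infinitely many variables $\theta_0,\theta_1,\dots$, and extend each $v\in\RZ(F)$ to $F(\theta)$ by the Gauss valuation. Define
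\[
\mathbf A=\{f/g: f,g\in A[\theta],\ g\text{ has content }A\},\qquad
\bS=\{a\in\mathbf A: v(a)\ge0\text{ for all }v\in\RZ(F)\}.
\]
Let $x_0=1,x_1,\dots,x_r$ generate the $R_0$-algebra $A$. Put $\lambda=\sum x_i\theta_i$ and $\pi=1/\lambda\in\bS$. Then $v(\pi)>0$ unless $v$ is centered on $X$. For each $a\in A$ there is $j$ with $v(a)\ge-jv(\pi)$ for all $v$. Hence for each $g$ with content $A$ there is $j$ with
\begin{equation}\label{eq:bound}
v(g)\le jv(\pi)\quad\text{for all }v.
\end{equation}
In particular $\bS[1/\pi]=\mathbf A$.

\begin{lemma}\label{lem:S}
$(\bS,\pi)$ is a Kronecker pair, and $\Spec\mathbf A\to X$ extends to a morphism $\Spec\bS\to Y$.
\end{lemma}
\begin{proof}
Let $\Phi=\sum(f_\nu/g)T^\nu\in\bS[T]$ have a power of $\pi$ in its content. Then the coefficients of all the $f_\nu$ together generate $A$. For new variables $\theta'$, the polynomial $f=\sum f_\nu\theta'^\nu$ has content $A$ and satisfies $v(f)=\min v(f_\nu)$. So $f_\nu/f\in\bS$, and $\Phi(\theta')=f/g$ generates the content of $\Phi$.

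Choose an ample line bundle $\mathcal L$ on $Y$ and sections $s_j$ whose nonvanishing loci are affine and cover $Y$. For $b\in\Gamma(Y,\mathcal L^i)$, consider $b/(\sum s_j\theta_j)^i$. It has nonnegative value at every $v$. It also lies in $\mathbf A$: multiply numerator and denominator by $(\sum s'_l\theta'_l)^i$, where the $s'_l$ generate $\mathcal L^{-1}|_X$. We obtain a homomorphism $\bigoplus_i\Gamma(Y,\mathcal L^i)\to\bS$ under which the $s_j$ generate the unit ideal. This gives the morphism.
\end{proof}

\begin{theorem}\label{thm:generic}
There is an admissible cover of degree $m$ over $\bS$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:strata} and noetherian induction there are reduced closed subschemes
\[
\emptyset=T_0\subset\dots\subset T_l=Y-X\subset T_{l+1}=Y
\]
such that each $T_i-T_{i-1}$ is a stratum. Let $J_i\subseteq\bS$ be the ideal of the preimage of $T_i$. For $i\le l$ it is finitely generated and contains a power of $\pi$. So it is principal, say $J_i=(s_i)$, by Lemma \ref{lem:S} applied to a linear form. Put $s_{l+1}=0$.

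The pair $(\bS/J_i,s_{i-1})$ is a Kronecker pair: lift a given polynomial to $\bS$, add $s_i$ times a new variable, and apply Lemma \ref{lem:S}. Starting from the zero ring $\bS/J_0$, Proposition \ref{prop:patch} shows inductively that $\A_m(\bS/J_i)$ is nonempty.
\end{proof}

\section{Semistable reduction with bounded degree}\label{sec:main}
\subsection{Upper bounds}
By \S\ref{subsec:dagger}, the next theorem implies parts (i) and (ii) of the Main Theorem. In the $\Ed_K$-valued case it is applied over the infinite field $k((t))^{\rm perf}$, and the covers descend to $k((t))$.

\begin{theorem}\label{thm:main}
Consider case (C) or (L), and let $m=m(E)$. If $k$ is finite, allow an extension of $k$ of $p$-power degree.
\begin{enumerate}[(i)]
\item $E$ is semistable over an \'etale $F$-algebra of degree $m^d$.
\item If $X$ is regular and affine, $E$ is semistable over a finite \'etale cover of $X$ of degree $(pm)^d$.
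\end{enumerate}
\end{theorem}
\begin{proof}
For (i) we may shrink $X$, so we assume Hypothesis \ref{hyp}. Suppose first that $k$ is infinite.

Take $B\in\A_m(\bS)$. Over $\mathbf A$ it is a finite \'etale algebra of degree $m$. The discriminant of a generic linear combination of module generators is a polynomial with unit content. So this algebra is monogenic by Lemma \ref{lem:S}. After scaling a generator by a power of $\pi$, it is $\mathbf A[T]/(P)$, where $P\in\bS[T]$ is monic and its discriminant divides some $\pi^N$.

All these data, including the morphism to $Y$, are defined over a subring $\bS_0=R_0[f_1/g,\dots,f_l/g]$ of $\bS$. Here $g$ has content $A$, and we include $\pi$ and the coefficients of $P$ among the $f_i/g$. In particular $\lambda$ divides $g$ in $A[\theta]$.

Let $c$ be an assignment of values in $k$ to the variables which occur, with $g(c)\ne0$. It specializes $P$ to a separable polynomial $P_c\in F[T]$. Call $c$ \emph{adapted} to $v$ if $v(g(c))=v(g)$. In that case $v(f_i(c))\ge v(f_i)\ge v(g(c))$, so evaluation at $c$ is a homomorphism $\bS_0\to\O_v\cap F$ over $Y$. By Lemma \ref{lem:basic}(ii), $F[T]/(P_c)$ is then good at $v$.

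The coefficients of $g$ define a morphism from $X$ to a projective space. Let $\widetilde Y$ be the closure of its graph over $Y$. Each $c$ defines a hyperplane $H_c$, and $c$ is adapted to $v$ exactly when the center of $v$ on $\widetilde Y$ lies outside $H_c$. Any finite set of points of $\widetilde Y$ is avoided by some $H_c$, since $k$ is infinite. As $\dim(\widetilde Y-X)\le d-1$, we can successively choose $c_1,\dots,c_d$ so that the $H_{c_j}$ have no common point on $\widetilde Y-X$. Then some $c_j$ is adapted to each $v$ not centered on $X$. So $E$ is semistable over $\bigotimes_{j}F[T]/(P_{c_j})$, which proves (i).

For (ii), choose $N'$ with $v(g)\le N'v(\pi)$ for all $v$, by \eqref{eq:bound}. Put
\[
b_j=\lambda(c_j)^{2N+N'+1}g(c_j)\in A,\qquad Q_j=b_j^mP_{c_j}(T/b_j)\in A[T].
\]
The equations $Q_j(T_j)^p+T_j=0$, for $1\le j\le d$, define a finite \'etale cover of $X$ of degree $(pm)^d$. Let $v$ not be centered on $X$, and let $c_j$ be adapted to $v$. Since $\lambda$ divides $g$, we have $v(\lambda(c_j))=v(\lambda)=-v(\pi)<0$. Hence
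\[
-v(b_j)\ge(2N+1)v(\pi)>2v(\mathrm{disc}\,P_{c_j}).
\]
By Lemma \ref{lem:krasner}, an element of $I_v$ fixing a root of $Q_j^p+T$ fixes a root of $P_{c_j}$. It therefore lies in $\ker\rho_v$.

If $k$ is finite, choose the $c_j$ over the $\mathbb Z_p$-extension of $k$. They lie in a finite subextension, which is fixed by all inertia groups, and the argument applies over it.
\end{proof}

\subsection{Optimality of the degree}
\begin{theorem}
Let $d\ge1$ and let $m$ be prime to $p$. In each of the classical, $\Ed_K$-valued and $K$-valued cases there is an example with $X$ smooth, $Y$ projective and $m(E)=m$, such that $m^d$ divides $(d-1)!\,[L:F]$ whenever $E$ is semistable over $L$.
\end{theorem}
\begin{proof}
Let $Z$ be a product of $d-1$ elliptic curves, $\Theta$ the sum of the pullbacks of their origins, and $\mathcal N=\O(-\Theta)$. Let $X_0$ be the $\mathbb G_m$-torsor of $\mathcal N$, let $Y_0$ be its completion to a $\mathbb P^1$-bundle, and let $D$ be the zero section. Then $D^d=\pm(d-1)!$.

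We have $[m]^*\mathcal N\simeq(\mathcal N^m)^m$. Pulling back by $[m]$ and extracting an $m$-th root along the fibers gives a finite \'etale cover of $X_0$. Let $E_0$ be the direct image of the constant $F$-isocrystal. It becomes constant on a Galois closure, so $\rho_v$ is the permutation representation on the fiber of the cover. As $[m]$ is \'etale, $\rho_v$ has the same kernel as the Kummer character of $z^{1/m}$, where $z$ is a local fiber coordinate. Thus $m(E_0)=m$.

In the classical case we take this example, and in the $\Ed_K$-valued case its base change to $k[[t]]$. In the $K$-valued case, the section of $\mathcal N^{-1}$ with divisor $\Theta$ is a function $t$ on the total space of $\mathcal N$. Base change the closure of its graph in $Y_0\times\mathbb P^1$ along $\Spec k[[t]]\to\mathbb P^1$. The result $Y$ contains $X=(Z-\Theta)_{k((t))}$, which maps to $X_0$, and we let $E$ be the pullback of $E_0$. The divisor $D$ lies in the closed fiber of $Y$, with the same local equations and normal bundle. In each case $z$ is a uniformizer along $D$, so $m(E)=m$.

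Suppose that $E$ is semistable over a field $L$. In the $\Ed_K$-valued case we work on the generic fiber of $Y$. At every valuation of $L$, a local equation of $D$ is a unit times an $m$-th power. By quasi-compactness there is a normal alteration $f:Y_1\to Y$ with function field $L$ such that $f^*D=mD_1$ with $D_1$ Cartier. Since $D$ is proper over a field, the projection formula gives $[L:F]\,D^d=m^dD_1^d$, with $D_1^d\in\mathbb Z$.
\end{proof}

\subsection{Necessity of affineness}
We use the following case of the congruence subgroup property, due to Rapinchuk, Tomanov and Prasad--Rapinchuk (see \cite{PR}). For the special unitary group of a hermitian form in at least four variables over a CM field, which has rank at least two at some real place, the congruence kernel is trivial.

\begin{theorem}
Let $p$ be odd, $k=\overline{\mathbb F}_p$ and $r\ge3$. In each of the three cases there is an $E$ of rank $5$, with $X$ smooth of dimension $17$ and $Y$ projective, which is not semistable over any finite \'etale cover of $X$ of degree at most $r$.
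\end{theorem}
\begin{proof}
\emph{Step 1: an arithmetic group.} Let $F_0\ne\mathbb Q$ be a totally real field, unramified at $p$, with a prime $\pf\mid p$ of degree one, and all of whose other primes have norm greater than $r!$. Such a field is defined by a polynomial of large degree with real roots which is irreducible modulo the primes $\ell\le r!$ other than $p$, and is a linear times an irreducible polynomial modulo $p$. Let $F_1$ be its compositum with an imaginary quadratic field in which $2$ and $p$ split. Choose $a\in\O_{F_0}$ prime to $p$ and negative at exactly one real place. Let $\Gamma$ be the special unitary group of $\O_{F_1}^5$ with the form $\mathrm{diag}(1,1,1,a,a)$, and put $g=\mathrm{diag}(-1,-1,1,1,1)\in\Gamma$.

By the congruence subgroup property and strong approximation, $\widehat\Gamma=\prod_\lf\Gamma_\lf$ is the product of the local special unitary groups of the lattice, and $\Gamma_\pf=SL_5(\mathbb Z_p)$. The component of $g$ at $\lf$ lies in the image of a homomorphism $SL_2(\O_{F_0,\lf})\to\Gamma_\lf$. For $\lf\mid2$ use $SU_2$ in the first two coordinates, and for odd $\lf$ use $\mathrm{Spin}_3$ in the first three. If $\lf\ne\pf$, then $SL_2(\O_{F_0,\lf})$ has no nontrivial quotient of order at most $r!$. Hence
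\begin{equation}\label{eq:dies}
\text{every continuous homomorphism $\widehat\Gamma\to S_r$ which kills $\Gamma_\pf$ kills $g$.}
\end{equation}

\emph{Step 2: a Shimura variety.} Take the corresponding PEL Shimura variety, of dimension $6$, with principal level $\nu\ge3$ prime to $p$. Use the CM type induced from the imaginary quadratic field, and a $p$-adic embedding under which the indefinite real place induces $\pf$. It has a smooth projective model over $W(k)$ (\cite[\S5]{Ko}, \cite[\S5.3.3]{Lan}). Let $\Sh$ be the component uniformized by $\Gamma(\nu)$. The group $\Delta=\Gamma/\Gamma(\nu)$ acts on $\Sh$ and on its universal abelian scheme. Let $\mathcal G$ be the $p$-divisible group of height $5$ attached to a prime of $F_1$ above $\pf$. The factors at the primes above $p$ which do not divide $\pf$ are \'etale or multiplicative. By Serre--Tate theory, $\mathcal G$ is therefore a universal deformation at every point, and so it has an ordinary fiber.

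Put $\Pi=\pi_1([\Sh_k/\Delta])=\pi_1([\Sh/\Delta])$. The specialization map $\widehat\Gamma\to\Pi$ kills $\Gamma_\pf$. To see this, let $\O=W(k)[[q_{ij}-1]]$ be the complete local ring at an ordinary point, in Serre--Tate coordinates. The fundamental group of $\O\otimes\overline{W(k)[1/p]}$ maps trivially to $\Pi$ and to each $\Gamma_\lf$ with $\lf\ne\pf$. The $q_{ij}$ are independent modulo $p$-th powers, so its image in $\Gamma_\pf$ is the unipotent radical of a maximal parabolic subgroup. This normally generates $SL_5(\mathbb Z_p)$.

\emph{Step 3: the example.} Let $\mathcal W$ be the vector bundle of rank $5$ on $\Sh_k$ given by the Dieudonn\'e crystal of $\mathcal G$. The stabilizer in $\Delta$ of a point acts faithfully on the abelian variety. It then acts faithfully on $\mathcal G$, because $\mathcal G$ meets every nonzero $\O_{F_1}$-stable abelian subvariety in a nonzero $p$-divisible group. Since $p$ is odd, it also acts faithfully on the fiber of $\mathcal W$. So $\Delta$ acts on $P=\mathbb P(\O^{\oplus2}\oplus\mathcal W^{\oplus2})$ freely outside codimension $2$. Let $Y=P/\Delta$ and let $X$ be the quotient of the free locus. Then $\dim X=17$, and $\pi_1(X)=\Pi$ by purity. The Dieudonn\'e $F$-isocrystal of $\mathcal G$ descends to an overconvergent $F$-isocrystal $E$ of rank $5$ on $X$.

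The involution $g$ has a fixed point on the symmetric domain, hence by specialization on $\Sh_k$, and so on $P$. Let $v$ be the valuation of the exceptional divisor above the corresponding component of the fixed locus in $P$. Some $\tau\in I_v$ maps to $g\in\Delta$, and its image in $\Pi$ is conjugate to that of $g\in\widehat\Gamma$. The space $\Psi(\O_v)$ is the Dieudonn\'e module at the center of $v$, so $\rho_v(\tau)\ne1$. But $\tau$ acts trivially on every finite \'etale cover of degree at most $r$, by \eqref{eq:dies} and Step 2. So no such cover is good at $v$.

This settles the classical case. For the other two, base change to $k[[t]]$ and use the same exceptional divisor. Its inertia lies in the geometric fundamental group, which is still $\Pi$.
\end{proof}

\section{Application to alterations of degree prime to $\ell$}\label{sec:app}
\begin{seccorollary}
In case (C), let $\ell$ be a prime not dividing $p\,m(E)$. Then the alteration in Kedlaya's theorem can be chosen of degree prime to $\ell$. This applies to all $E$ of rank $n$ if $\ell\nmid p\prod_{i\le n}(q^i-1)$, and it fails for every $\ell$ dividing $m(E)$.
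\end{seccorollary}
\begin{proof}
By Theorem \ref{thm:main}, $E$ is semistable over an \'etale $F$-algebra of degree prime to $\ell$. Some field factor $L$ has degree prime to $\ell$. By Gabber's theorem \cite[Theorem 2.1]{IT}, the normalization of $Y$ in $L$ has a smooth alteration of degree prime to $\ell$ on which the preimage of $Y-X$ is a strict normal crossings divisor. Now apply Theorem \ref{thm:criterion}. The last sentence follows from Proposition \ref{prop:finite} and the fact that $m(E)$ divides the degree of every cover making $E$ semistable.
\end{proof}

\appendix
\section{Approximation over Kronecker pairs}
Let $(R,s)$ be a Kronecker pair and $R^h$ its henselization along $s$. Recall that $R/s^j=R^h/s^j$, and that $R_1^h=R_1\otimes_RR^h$ for $R_1$ finite over $R$.

\begin{applemma}\label{lem:A1}
\begin{enumerate}[(i)]
\item A polynomial $\Phi$ over $R^h[1/s]$ with unit content takes a unit value.
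\item Let $\Phi$ be a polynomial over $R[1/s]$ with unit content, $x$ a tuple in $R^h$, and $j\ge0$. There is a tuple $x'$ in $R$ with $x'\equiv x\bmod s^j$ and $\Phi(x')\in R[1/s]^\times$.
\end{enumerate}
\end{applemma}
\begin{proof}
(i) We may assume that $\Phi$ is defined over $R^h$, with content $J\ni s^j$. Choose $\Phi_0$ over $R$ congruent to $\Phi$ modulo $s^{j+1}$, and apply the Kronecker property to $\Phi_0+s^{j+1}T'$, with $T'$ a new variable. We get $x$ with $J=(\Phi(x))+sJ$. By Nakayama's lemma $J=(\Phi(x))$.

(ii) Choose $x_0$ in $R$ congruent to $x$ modulo $s^j$. Apply the Kronecker property to $\Phi(x_0+s^jT)$ after clearing denominators.
\end{proof}

\begin{applemma}\label{lem:A2}
Every finite \'etale $R^h[1/s]$-algebra of constant degree is $R_1^h[1/s]$ for a finite free $R$-algebra $R_1$ of that degree, with $R_1[1/s]$ \'etale over $R[1/s]$.
\end{applemma}
\begin{proof}
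Apply Lemma \ref{lem:A1}(i) to the discriminant of a generic linear combination of module generators. After scaling, the algebra is $B[1/s]$ with $B=R^h[T]/(f)$ and $f$ monic. Let $b$ be the class of $T$, and write $f'(b)c=s^j$ with $c\in B$. By Lemma \ref{lem:A1}(ii) there is a monic $f_1=f+s^{2j+1}u\in R[T]$ of the same degree whose discriminant is a unit of $R[1/s]$. We have
\[
f_1(b+s^{j+1}cy)=s^{2j+1}\bigl(y+u(b)+s\,w(y)\bigr)
\]
for some $w\in B[y]$. Since $B$ is henselian along $s$, the polynomial $f_1$ has a root congruent to $b$ modulo $s$. The resulting map $R^h[T]/(f_1)\to B$ is surjective by Nakayama's lemma, hence bijective. Take $R_1=R[T]/(f_1)$.
\end{proof}

\begin{applemma}\label{lem:A3}
Let $R_1$ be finite free over $R$, and let $\mathcal H\to B\mu$ be a morphism of gerbes over $R_1[1/s]$ as in (S2). Then $\mathcal H(R_1[1/s])\to\mathcal H(R_1^h[1/s])$ is essentially surjective.
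\end{applemma}
\begin{proof}
We first descend a $\mu_r$-torsor, where $p\nmid r$. It is a line bundle over $R_1^h[1/s]$ with a trivialization of its $r$-th power. If the $l_i$ generate the line bundle, the norm of $(\sum T_il_i)^r$ to $R^h[1/s][T]$ has unit content. So the line bundle is free by Lemma \ref{lem:A1}(i). The torsor is then $z^r=a$, where $a\in R_1^h$ divides a power of $s$. Lemma \ref{lem:A1}(ii), applied to the norm form, gives $a'\in R_1$ which is a unit of $R_1[1/s]$ and lies in $a(1+sR_1^h)$. Elements of $1+sR_1^h$ are $r$-th powers, so the torsor descends.

Replace $\mathcal H$ by its fiber over the descended $\mu$-torsor. It is now locally $BP$ for a $p$-group $P$, and we argue by induction on $|P|$. The $p$-torsion in the center of $P$ defines an $\mathbb F_p$-local system $\mathbb L$ on $R_1[1/s]$. Let $\mathcal H'$ be the gerbe obtained by dividing the automorphism groups by $\mathbb L$. Given an object of $\mathcal H$ over $R_1^h[1/s]$, its image in $\mathcal H'$ descends by induction. The obstruction to lifting the descended object lies in $H^2(R_1[1/s],\mathbb L)$, and two lifts differ by a class in $H^1$. So it suffices to show that this $H^2$ vanishes and that $H^1(R_1[1/s],\mathbb L)\to H^1(R_1^h[1/s],\mathbb L)$ is surjective.

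Let $M=\mathbb L\otimes\O$, a finite projective module with a $p$-linear map $\varphi$. The Artin--Schreier sequence gives $H^2=0$ and $H^1=\mathrm{coker}(1-\varphi)$ over both rings. Choose generators $e_i$ of $M$, and scale them by a power of $s$ so that $\varphi(e_i)=\sum a_{ij}e_j$ with $a_{ij}\in sR_1$. Then $M\otimes_RR^h$ is the sum of the image of $M$ and of $\sum R_1^he_j$. For any $y_j\in R_1^h$, the system $x_j-\sum_ia_{ij}x_i^p=y_j$ is \'etale and has a solution modulo $s$, hence a solution in $R_1^h$. So $\sum R_1^he_j$ lies in the image of $1-\varphi$, which proves the surjectivity.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BG} S. Bloch and D. Gieseker, The positivity of the Chern classes of an ample vector bundle, Invent. Math. 12 (1971).
\bibitem{dJ} A. J. de Jong, Smoothness, semi-stability and alterations, Publ. Math. IH\'ES 83 (1996).
\bibitem{Du} H. Du, $p$-adic Hodge theory of de Rham local systems, II: semistable reduction theorem and monodromy, arXiv:2612.02411.
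\bibitem{FFL} C. Finocchiaro, M. Fontana and K. A. Loper, The constructible topology on spaces of valuation domains, arXiv:1206.3521.
\bibitem{IT} L. Illusie and M. Temkin, Gabber's modification theorem (log smooth case), Expos\'e X, Ast\'erisque 363--364 (2014).
\bibitem{Ka} N. Katz, Local-to-global extensions of representations of fundamental groups, Ann. Inst. Fourier 36 (1986).
\bibitem{Kov} K. Kedlaya, Local monodromy of $p$-adic differential equations: an overview, Int. J. Number Theory 1 (2005).
\bibitem{Kaff} K. Kedlaya, More \'etale covers of affine spaces in positive characteristic, J. Algebraic Geom. 14 (2005).
\bibitem{K1} K. Kedlaya, Semistable reduction for overconvergent $F$-isocrystals, I, Compos. Math. 143 (2007).
\bibitem{K4} K. Kedlaya, Semistable reduction for overconvergent $F$-isocrystals, IV, Compos. Math. 147 (2011).
\bibitem{Kbook} K. Kedlaya, \emph{$p$-adic Differential Equations}, Cambridge Univ. Press, 2010.
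\bibitem{Ko} R. Kottwitz, Points on some Shimura varieties over finite fields, J. Amer. Math. Soc. 5 (1992).
\bibitem{KV} A. Kresch and A. Vistoli, On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map, Bull. London Math. Soc. 36 (2004).
\bibitem{Lan} K.-W. Lan, \emph{Arithmetic Compactifications of PEL-Type Shimura Varieties}, Princeton Univ. Press, 2013.
\bibitem{LP} C. Lazda and A. P\'al, \emph{Rigid Cohomology over Laurent Series Fields}, Springer, 2016.
\bibitem{Liu} Y. Liu, Semistable reduction theorem for overconvergent $F$-isocrystals over Laurent series fields, arXiv:2604.17799.
\bibitem{Pi} A. Pirutka, A bound to kill the ramification over function fields, arXiv:1105.3942.
\bibitem{PR} G. Prasad and A. Rapinchuk, Developments on the congruence subgroup problem after the work of Milnor, Bass and Serre, in \emph{Collected Papers of John Milnor V}, Amer. Math. Soc., 2010.
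\bibitem{RG} M. Raynaud and L. Gruson, Crit\`eres de platitude et de projectivit\'e, Invent. Math. 13 (1971).
\bibitem{Se} J.-P. Serre, Bounds for the orders of the finite subgroups of $G(k)$, in \emph{Group Representation Theory}, EPFL Press, 2007.
\bibitem{Te} M. Temkin, Relative Riemann--Zariski spaces, Israel J. Math. 185 (2011).
\bibitem{Ts} N. Tsuzuki, Morphisms of $F$-isocrystals and the finite monodromy theorem for unit-root $F$-isocrystals, Duke Math. J. 111 (2002).
\end{thebibliography}
\end{document}
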